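\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ka}{\tilde\kappa}
\newcommand{\Lam}{\bar\varLambda}
\newcommand{\e}{\epsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\mc}{\mathcal}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\spd}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Flat and closed quantum Friedman models]{Flat and closed quantum Friedman models with a Yang-Mills field of arbitrary mass}
\author{Claude}
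\date{Autonomous unpublished manuscript}
\subjclass[2020]{83C45, 81Q10, 35P05, 47B25}
\keywords{Quantum cosmology, Friedman model, Yang-Mills field, cosmological constant, positive energy, Mourre estimate}

\begin{abstract}
We construct a complete spectral resolution of the Wheeler-DeWitt equation for a Friedman universe with a Yang-Mills field, using the cosmological constant as spectral parameter. The spatial sections may be flat or spherical and the mass parameter is arbitrary, which removes both hypotheses from a theorem of Gerhardt. Negative cosmological constants yield a Hamiltonian with pure point spectrum and strictly positive levels, simple for all but countably many masses. Positive ones yield absolutely continuous spectrum. We also treat the covariant mass term, for which the variables do not separate. The resolution still exists, but every sufficiently small positive covariant mass destroys the pure point property.
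\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{G3} Gerhardt obtained a quantum Friedman model with a Yang-Mills field whose energy levels are strictly positive. His theorem has two hypotheses: the spatial sections are flat, and the mass parameter lies below a critical value. The earlier model \cite{G2} admits spherical sections, but there the mass is the eigenvalue and the levels are unbounded in both directions. The later extension \cite{G4} to the fields of the standard model again assumes flat sections.

Here we remove both hypotheses, determine the rest of the spectrum, and study the multiplicities, which were left open in \cite{G3}. We then drop the separability of the equation as well.

According to \cite[Theorem 3.2]{G2}, the wave function $\psi(r,y)$, $(r,y)\in\R_+\times\R$, has to satisfy
\begin{equation}\label{wdw}
-\ddot\psi+4\ka r^2\psi-\Lam r^4\psi=H_2\psi,
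\end{equation}
where
\begin{equation}
H_2\psi=-c_1\psi''+2\alpha_M(\ka y+y^2)^2\psi-\bar\mu y^2\psi.
\end{equation}
Dots are derivatives in the scale factor $r$, and primes are derivatives in the field variable $y$. The constants $c_1,\alpha_M$ are positive, $\ka\in\{0,1\}$ is the spatial curvature, $\bar\mu\in\R$ is the mass parameter, and $\Lam$ is proportional to the cosmological constant. The finite energy space $\mc H$ is the completion of $C_c^\infty(\R_+\times\R)$ for the quadratic form $\int\abs{D\psi}^2+(r^4+y^4)\abs\psi^2$.

Let $\mu_0<\mu_1<\cdots$ be the eigenvalues of $H_2$. The hypotheses of \cite{G3} are $\ka=0$ and $\bar\mu<\bar\mu_0$, the latter being equivalent to $\mu_0>0$. The conclusion is that $H_2^{-1}(-\partial_r^2+r^4)$ has pure point spectrum in $L^2(\R_+\times\R)$, with eigenvalues $\lambda_{ij}>0$, and that its eigenfunctions, each rescaled in $r$ by its own factor, solve \eqref{wdw} with $\Lam=-\lambda_{ij}^{-3}$.

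If either hypothesis fails, no such rescaling makes the solutions complete in $L^2(\R_+\times\R)$, see Remark~\ref{nogo}. We therefore work with the solutions themselves, in the Hilbert space
\begin{equation}
\mc K=L^2(\R_+\times\R,\,r^4\,dr\,dy).
\end{equation}
For $m\ge0$ put
\begin{equation}\label{P}
P=-\partial_r^2+4\ka r^2-H_2-mr^2y^2,\qquad L=r^{-4}P.
\end{equation}
We give $L$ its maximal domain in $\mc K$ subject to the Dirichlet condition at $r=0$, see Definition~\ref{dom}. For $m=0$, equation \eqref{wdw} reads $L\psi=\Lam\psi$.

Write $\N=\{0,1,\dots\}$ and
\begin{equation}
\mc I=\{(i,j)\in\N^2:\mu_j>\ka(8i+6)\},\qquad \sigma_*=2\alpha_Mc_1^2.
\end{equation}
Our first result is the following.

\begin{thm}\label{main}
Let $m=0$, and let $\ka\in\{0,1\}$ and $\bar\mu\in\R$ be arbitrary. Then $L$ is self-adjoint. Denote by $\mc K_-$ and $\mc K_+$ its spectral subspaces for $(-\infty,0)$ and $(0,\infty)$, and let
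\begin{equation}
H=(-L)^{-\frac13}\quad\text{in }\mc K_-.
\end{equation}
\begin{enumerate}[\upshape(i)]
\item $H$ has an orthonormal basis of eigenfunctions $\psi_{ij}\in\mc H$, $(i,j)\in\mc I$, with eigenvalues $\lambda_{ij}>0$, and $\psi_{ij}$ solves \eqref{wdw} with $\Lam=-\lambda_{ij}^{-3}$. Every non-trivial solution of \eqref{wdw} in $\mc H$ with $\Lam\ne0$ is an eigenfunction of $H$.
\item The levels $\lambda_{ij}$ increase strictly in $i$, decrease strictly to $0$ in $j$, and are dense in $(0,\infty)$.
\item For all but countably many $\bar\mu$, every level is simple. For $\ka=\bar\mu=0$ the level $\sigma_*^{-1/3}$ has infinite multiplicity.
\item In $\mc K_+$ the operator $L$ is purely absolutely continuous, with spectrum $[0,\infty)$. The kernel of $L$ is non-trivial exactly when $\ka=1$ and $\mu_j=8i+6$ for some $i,j\in\N$.
\item If $\ka=0$ and $\bar\mu<\bar\mu_0$, then $\mc I=\N^2$, the $\psi_{ij}$ are the solutions found in \cite{G3}, and $H$ is unitarily equivalent to the Hamiltonian of \cite{G3}.
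\end{enumerate}
\end{thm}

The parameter $m$ has the following meaning. In \cite[Section 3]{G2} the covariant mass density of the field is multiplied by a power of the scale factor, in order to make the variables separate. Without this modification the mass term is a multiple of $r^2y^2$, and $m>0$ is the sign belonging to a Proca field. The method of \cite{G1,G2,G3} does not apply to this term.

\begin{thm}\label{cov}
Let $\ka\in\{0,1\}$ and $\bar\mu\in\R$.
\begin{enumerate}[\upshape(i)]
\item For every $m\ge0$ the operator $L$ is self-adjoint, its spectrum is $\R$, and it is purely absolutely continuous in $(0,\infty)$.
\item For every non-empty open interval $U\subset(-\infty,0)$ there is $m_0>0$ such that, whenever $0<m<m_0$, $L$ is purely absolutely continuous in some non-empty open subinterval of $U$.
\end{enumerate}
\end{thm}

Thus the equation with the covariant mass term has a spectral resolution, but for small $m>0$ eigenfunctions do not span even its negative part. In this sense Theorem~\ref{main}\,(i) cannot be extended. For $m>0$ we do not determine the spectral type on the whole negative axis.

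Regarding the cosmological constant as the spectral parameter of a self-adjoint operator is the idea of unimodular gravity, see Unruh \cite{U} and, for Friedman models, \cite{G1,GT,Gi}. Mukherjee, Sahota and Shankaranarayanan \cite{MSS} solve a flat dust model explicitly and find discrete negative and continuous positive spectrum. These Friedman models all reduce to ordinary differential equations. Cavagli\`a and de Alfaro \cite{CA} derived, for the massless field, the condition for a solution with $\Lam=0$. They also noticed that for $\ka=0$ the gravitational and the Yang-Mills Hamiltonian have the same form, which is the source of the infinite multiplicity in Theorem~\ref{main}\,(iii).

The proof of Theorem~\ref{cov}\,(ii) combines an escape function with Mourre's differential inequality \cite{M}. This strategy comes from the work of Colin de Verdi\`ere and Saint-Raymond \cite{CS,C} on operators of order zero on compact manifolds; Maspero \cite{Ma} combines it with resonant averaging. Since $L$ is unbounded and singular at $r=0$, we carry out the argument for the family $P-\Lam r^4$ instead.

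Theorems~\ref{main} and \ref{cov}\,(i) are established in Sections~\ref{S2} and \ref{S3}, and Theorem~\ref{cov}\,(ii) in Section~\ref{S4}. The letters $c,C$ denote positive constants that may change from line to line. Scalar products are linear in the first argument.

\section{The eigenvalue problems}\label{S2}

We use the standard theory of one-dimensional Schr\"odinger operators with a polynomial potential tending to $+\infty$, on $\R$ or on $\R_+$ with the Dirichlet condition \cite{Te,Ti}. They are in the limit point case at infinity, their spectrum is discrete and simple, and their eigenfunctions decay rapidly with all derivatives. The eigenvalues depend analytically on the coefficients as long as the leading coefficient stays positive \cite[Chapter VII, \S4]{K}. In particular, $H_2$ has an orthonormal basis of real Schwartz functions $\eta_j$,
\begin{equation}
H_2\eta_j=\mu_j\eta_j,\qquad \lim_j\mu_j=\infty.
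\end{equation}

For $\sigma>0$ let $E_0(\sigma)<E_1(\sigma)<\cdots$ be the Dirichlet eigenvalues of
\begin{equation}\label{grav}
-\ddot u+4\ka r^2u+\sigma r^4u
\end{equation}
in $L^2(\R_+)$. A dilation gives
\begin{equation}\label{scal}
E_i(\sigma)=\sigma^{\frac13}e_i(4\ka\sigma^{-\frac23}),
\end{equation}
where $e_i(t)$ is the $i$-th Dirichlet eigenvalue of $-\partial_r^2+tr^2+r^4$. The function $e_i$ is analytic on $\R$, and $e_i(0)>0$.

\begin{lem}\label{Ei}
$E_i$ is an increasing analytic diffeomorphism from $(0,\infty)$ onto $(\ka(8i+6),\infty)$.
\end{lem}

\begin{proof}
If $u$ is the normalized eigenfunction, then $dE_i/d\sigma=\int r^4u^2>0$. Formula \eqref{scal} gives the limit at infinity and, for $\ka=0$, the limit at $0$. The Dirichlet eigenvalues of $-\partial_r^2+4r^2$ are $8i+6$. Using its eigenfunctions in the min-max principle, we get $8i+6\le E_i(\sigma)\le8i+6+C_i\sigma$ for $\ka=1$.
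\end{proof}

For $\mu\in\R$ we now consider
\begin{equation}
\ell_\mu u=r^{-4}(-\ddot u+4\ka r^2u-\mu u)
\end{equation}
in $L^2(\R_+,r^4dr)$. The endpoint $r=0$ is regular in the sense of Sturm-Liouville theory, and we take the maximal domain subject to $u(0)=0$. Its elements are continuous up to $r=0$, hence lie in $L^2(\R_+)$.

\begin{thm}\label{fibre}
The operator $\ell_\mu$ is self-adjoint with essential spectrum $[0,\infty)$. Its negative spectrum consists of the simple eigenvalues $-E_i^{-1}(\mu)$, where $i$ runs through the indices with $\mu>\ka(8i+6)$. Zero is an eigenvalue if and only if $\ka=1$ and $\mu\in8\N+6$.
\end{thm}

\begin{proof}
The Liouville substitution
\begin{equation}\label{liou}
x=\tfrac13r^3,\qquad w=ru,\qquad \ddot u=r^3w_{xx}+2r^{-3}w,
\end{equation}
is unitary onto $L^2(\R_+,dx)$. It transforms $\ell_\mu$ into $-\partial_x^2+4\ka r^{-2}-\mu r^{-4}-2r^{-6}$. The potential tends to zero at infinity, so this endpoint is in the limit point case and $\ell_\mu$ is self-adjoint. An additional Dirichlet condition at $r=1$ changes the resolvent by an operator of finite rank. The part on $(0,1)$ has compact resolvent, and the part on $(1,\infty)$ has essential spectrum $[0,\infty)$, cf.\ \cite[Chapter 9]{Te}.

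If $\sigma\ge0$ and $\ell_\mu u=-\sigma u$, $u\neq0$, then $u\in L^2(\R_+)$ is a Dirichlet eigenfunction of \eqref{grav} with eigenvalue $\mu$. For $\sigma=\ka=0$ there is no such function. In the other cases these eigenfunctions decay rapidly, so the converse holds too. Now apply Lemma~\ref{Ei}.
\end{proof}

For $(i,j)\in\mc I$ we define
\begin{equation}\label{levels}
\sigma_{ij}=E_i^{-1}(\mu_j),\qquad \lambda_{ij}=\sigma_{ij}^{-\frac13}.
\end{equation}

\begin{lem}\label{dense}
The $\lambda_{ij}$ increase strictly in $i$ and decrease strictly to $0$ in $j$. If $j\to\infty$ and $2i/j\to\theta\in(0,\infty)$, then eventually $(i,j)\in\mc I$, and
\begin{equation}
\lambda_{ij}\to\sigma_*^{-\frac13}\theta^{\frac43}.
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from Lemma~\ref{Ei}. The $n$-th eigenvalue of $-\partial_z^2+z^4$ on $\R$ is asymptotic to $C_*n^{4/3}$ with $C_*>0$ \cite[Chapter VII]{Ti}, and the Dirichlet eigenvalues on $\R_+$ are those with $n=2i+1$. Terms of lower degree are bounded by $\delta z^4+C_\delta$ for each $\delta>0$, so by min-max they do not change the asymptotics. After a dilation we obtain, for fixed $\sigma$,
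\[
\mu_j\sim C_*\sigma_*^{\frac13}j^{\frac43},\qquad E_i(\sigma)\sim C_*\sigma^{\frac13}(2i)^{\frac43}.
\]
Hence eventually $E_i(\sigma)<\mu_j$ if $\sigma<\sigma_*\theta^{-4}$, and $E_i(\sigma)>\mu_j$ if $\sigma>\sigma_*\theta^{-4}$.
\end{proof}

\begin{thm}\label{simple}
For all but countably many $\bar\mu$ the numbers $\sigma_{ij}$, $(i,j)\in\mc I$, are pairwise distinct. If $\ka=\bar\mu=0$, then $\sigma_{i,2i+1}=\sigma_*$ for every $i$.
\end{thm}

\begin{proof}
(i) If $\ka=\bar\mu=0$, a dilation turns $H_2$ into $\sigma_*^{1/3}(-\partial_z^2+z^4)$. Hence $\mu_{2i+1}=\sigma_*^{1/3}e_i(0)=E_i(\sigma_*)$.

(ii) We expand $\mu_j$, for fixed $j$, as $b=2\alpha_M\ka-\bar\mu\to\infty$. With $y=(c_1/b)^{1/4}z$ the operator $(c_1b)^{-1/2}H_2$ becomes
\[
S=-\partial_z^2+z^2+g_3z^3+g_4z^4,\qquad g_3=4\alpha_M\ka c_1^{\frac14}b^{-\frac54},\quad g_4=2\alpha_Mc_1^{\frac12}b^{-\frac32}.
\]
Let $\nu_k$ be its eigenvalues, $h_k$ the normalized Hermite functions, and $n_k=2k+1$. The inequality $g_3z^3+g_4z^4\ge-2\alpha_M\ka b^{-1}z^2$ and the min-max principle with trial functions $h_0,\dots,h_k$ show that $\nu_k\to n_k$ for each $k$. Moreover,
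\[
s:=(Sh_j,h_j)=n_j+\tfrac38g_4(n_j^2+1),\qquad \norm{(S-s)h_j}_{L^2}^2=O(b^{-\frac52}).
\]
Let $\omega_k$ be the squared coefficients of $h_j$ in the eigenbasis of $S$. For large $b$ we have $\abs{\nu_k-s}\ge1$ for all $k\ne j$, so
\[
\sum_{k\ne j}\omega_k\le\sum_{k\ne j}\omega_k\abs{\nu_k-s}=O(b^{-\frac52}).
\]
Since $\sum_k\omega_k(\nu_k-s)=0$, it follows that $\nu_j-s=O(b^{-5/2})$. Thus
\begin{equation}\label{exp}
\mu_j=(c_1b)^{\frac12}n_j\big\{1+\tfrac38g_4(n_j+n_j^{-1})+O(b^{-\frac52})\big\}.
\end{equation}

(iii) Let $(i,j)\ne(k,l)$. If $j=l$, then $\sigma_{ij}\ne\sigma_{kl}$, so assume $j\ne l$. The eigenvalues of $H_2$ decrease in $\bar\mu$. Hence the $\bar\mu$ for which both pairs belong to $\mc I$ form an open interval unbounded below, and $\sigma_{ij}-\sigma_{kl}$ is analytic there. It is enough to show that this function does not vanish identically.

Suppose it does, and put $t=\sigma_{ij}^{-2/3}$. As $b\to\infty$ we have $t\to0$, and $tb$ has a positive limit by \eqref{scal} and \eqref{exp}. The same formulas give
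\[
\frac{e_k(4\ka t)}{e_i(4\ka t)}=\frac{\mu_l}{\mu_j}=\frac{n_l}{n_j}+\gamma t^{\frac32}+o(t^{\frac32}),
\]
where $\gamma\ne0$ because $n+n^{-1}$ is injective for $n\ge1$. This is impossible, since the left-hand side is analytic at $t=0$.
\end{proof}

\section{The spectral resolution}\label{S3}

In this section $m\ge0$ is arbitrary. We write $\spd\cdot\cdot$, $\norm\cdot$ for the scalar product and norm of $\mc K$, and $(\cdot,\cdot)$, $\abs\cdot$ for those of $L^2(\R)$. Elements of $\mc K$ are viewed as functions of $r$ with values in $L^2(\R)$, with coefficients $\psi_j(r)=(\psi(r),\eta_j)$.

Choose $c_0$ so large that $A=H_2+c_0\ge1$, and let $a_j=\mu_j+c_0$. Then
\begin{equation}\label{form}
\abs{v'}+\abs{y^2v}\le C\abs{A^{\frac12}v}.
\end{equation}
Thus $y^2A^{-1/2}$ is bounded, and taking the adjoint gives
\begin{equation}\label{dual}
\sum_ja_j^{-1}\abs{(v,y^2\eta_j)}^2\le C\abs v^2\qquad\forall\,v\in L^2(\R).
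\end{equation}

The span of the $\eta_j$ is a core for $A$. Hence, for $\psi,f\in\mc K$, the equation $P\psi=r^4f$ holds in the sense of distributions on $\R_+\times\R$ if and only if
\begin{equation}\label{system}
\ddot\psi_j+\mu_j\psi_j=g_j:=4\ka r^2\psi_j-mr^2(\psi,y^2\eta_j)-r^4f_j\qquad\forall\,j.
\end{equation}
Since $g_j\in L^2(0,1)$, each $\psi_j$ then lies in $W^{2,2}(0,1)$.

\begin{definition}\label{dom}
$D(L)$ consists of all $\psi\in\mc K$ such that $P\psi=r^4f$ for some $f\in\mc K$ and $\psi_j(0)=0$ for all $j$. We set $L\psi=f$.
\end{definition}

The weight $r^4$ degenerates at $r=0$, so we first need an estimate there.

\begin{lem}\label{origin}
If $\psi\in D(L)$, then $\sup_{0<r<1}\abs{\psi(r)}\le C(\norm\psi+\norm{L\psi})$, and $\dot\psi_j\in L^2(\R_+)$ for each $j$.
\end{lem}

\begin{proof}
Let $S_j$ solve $\ddot S_j+\mu_jS_j=0$, $S_j(0)=0$, $\dot S_j(0)=1$. For all but finitely many $j$ this is $\mu_j^{-1/2}\sin(\mu_j^{1/2}r)$, and therefore, uniformly in $j$,
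\[
\sup_{[0,1]}S_j^2\le Ca_j^{-1},\qquad \int_0^1r^4S_j^2\ge ca_j^{-1}.
\]
In the formula
\[
\psi_j(r)=\dot\psi_j(0)S_j(r)+\int_0^rS_j(r-s)g_j(s)\,ds
\]
we estimate $\dot\psi_j(0)$ by taking the norm in $L^2((0,1),r^4dr)$. The result is
\[
\sup_{[0,1]}\abs{\psi_j}^2\le C\int_0^1r^4\abs{\psi_j}^2+Ca_j^{-1}\int_0^1\abs{g_j}^2.
\]
Summing over $j$ and using \eqref{dual} proves the first claim.

By \eqref{system}, $\ddot\psi_j\bar\psi_j$ is integrable on $\R_+$. If $\int\abs{\dot\psi_j}^2$ were infinite, partial integration would give $\frac d{dr}\abs{\psi_j}^2\to\infty$, contradicting $\psi\in\mc K$.
\end{proof}

Let $\mc D$ be the space of finite sums $\sum u_j\eta_j$ with $u_j\in D(\ell_{\mu_j})$. It is dense in $\mc K$. It is contained in $D(L)$, because $u_j\in L^2(\R_+)$ implies $r^{-2}y^2u_j\eta_j\in\mc K$.

\begin{thm}\label{sa}
$L$ is self-adjoint, $\mc D$ is a core for $L$, and the spectrum of $L$ is $\R$.
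\end{thm}

\begin{proof}
(i) Let $\psi\in D(L)$ and $f=L\psi$. The function $\dot\psi_j\bar\psi_j$ vanishes at $0$ and is integrable together with its derivative. Hence $\im\int\ddot\psi_j\bar\psi_j=0$, and \eqref{system} gives
\[
\im\int r^4f_j\bar\psi_j=-m\im\int r^2(\psi,y^2\eta_j)\bar\psi_j.
\]
Multiply by $(1+\e a_j)^{-1}$, $\e>0$, and sum. With $v=(1+\e A)^{-1}\psi$ we obtain
\[
\im\spd fv=-m\int r^2\im(\psi,y^2v)\,dr.
\]
Since $\psi=v+\e Av$, partial integration in $y$ yields $\im(\psi,y^2v)=2\e c_1\im(v',yv)$. By \eqref{form},
\[
\abs{v'}\le C\e^{-\frac12}\abs\psi,\qquad \abs{yv}^2\le\abs v\,\abs{y^2v}\le C\e^{-\frac12}\abs\psi^2.
\]
Therefore $\abs{\im\spd fv}\le C\e^{1/4}\int r^2\abs\psi^2dr$, and the integral is finite by Lemma~\ref{origin}. Letting $\e\to0$ we see that $\spd{L\psi}\psi$ is real. So $L$ is symmetric.

(ii) Suppose that $\psi,f\in\mc K$ satisfy $\spd{L\varphi}\psi=\spd\varphi f$ for all $\varphi\in\mc D$. The choice $\varphi=u\eta_j$, $u\in C_c^\infty(\R_+)$, gives \eqref{system}. The choice $\varphi=\chi S_j\eta_j$, where $\chi$ is a cut-off function equal to $1$ near $r=0$, then gives $\psi_j(0)=0$. Thus
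\[
(L|_{\mc D})^*\subset L\subset L^*\subset(L|_{\mc D})^*,
\]
which proves the first two claims.

(iii) Given $\Lam\in\R$, choose real $\xi,\zeta$ with $\xi^2-c_1\zeta^2=\Lam$, and let $0\ne\chi\in C_c^\infty(\R^2)$. For large $R$ put $\psi_R=\chi(r-R,y)e^{\ii R^2(\xi r+\zeta y)}$. Then $(P-\Lam r^4)\psi_R=O(R^3)$ pointwise. Hence $\norm{(L-\Lam)\psi_R}=O(R)$, whereas $\norm{\psi_R}\ge cR^2$.
\end{proof}

We recall a consequence of Stone's formula \cite[Theorem XIII.19]{RS}. Let $J$ be a compact interval, and suppose that for each $f$ in a dense subset of $\mc K$ there is $\e_0>0$ with
\begin{equation}\label{lap}
\sup_{\Lam\in J,\ 0<\e<\e_0}\abs{\spd{(L-\Lam-\ii\e)^{-1}f}f}<\infty.
\end{equation}
Then $L$ is purely absolutely continuous in the interior of $J$.

To verify \eqref{lap} we use an energy which is almost monotone in $r$. This is a familiar device for Schr\"odinger operators, see e.g.\ \cite{D}. Here the transversal operator has the opposite sign, and the energy has to be built from its inverse.

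\begin{thm}\label{ac}
$L$ is purely absolutely continuous in $(0,\infty)$.
\end{thm}

\begin{proof}
(i) Let $\Pi_N$ be the projection onto the span of $\eta_0,\dots,\eta_N$. Define $L_N$ in $\Pi_N\mc K$ by replacing $y^2$ in the term $mr^2y^2$ with $W=\Pi_Ny^2\Pi_N$. The preceding proof shows that $L_N$ is self-adjoint. If $\varphi\in\mc D$, then $(L_N-z)\varphi=\Pi_N(L-z)\varphi$ for large $N$. As $\mc D$ is a core, it follows that
\[
(L_N-z)^{-1}\Pi_N\to(L-z)^{-1}
\]
strongly for non-real $z$. So it suffices to prove \eqref{lap} for $L_N$, uniformly in $N$.

Let $J\subset(0,\infty)$ be a compact interval, $\delta=\frac12\min J$, and
\[
q=2r^{-6}-c_0r^{-4}-4\ka r^{-2}.
\]
Let $f\in\mc K$ vanish for large $r$, and fix $R\ge1$ such that $f=0$ and $\abs q\le\delta$ for $r\ge R$. For $z=\Lam+\ii\e$, $\Lam\in J$, $0<\e\le1$, the function $\psi=(L_N-z)^{-1}\Pi_Nf$ solves the finite system
\begin{equation}\label{finite}
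\ddot\psi+(A+mr^2W-c_0-4\ka r^2+zr^4)\psi=-r^4\Pi_Nf.
\end{equation}
The constants below do not depend on $N$, $\Lam$ or $\e$.

(ii) Let $\mc E=\abs\psi^2+\abs{A^{-1/2}\dot\psi}^2$. The operators $A^{-1/2}W$ are uniformly bounded, so \eqref{finite} implies $\abs{\dot{\mc E}}\le C\mc E+Cr^4\abs f^2$ on $[0,R]$. By Gronwall's lemma,
\begin{equation}\label{inner}
\sup_{[0,R]}\mc E\le C(\mc E(R)+\norm f^2).
\end{equation}

(iii) For $x\ge x_0=R^3/3$ the substitution \eqref{liou}, $w=r\psi$, gives
\[
w_{xx}+(B+\ii\e)w=0,\qquad B=\Lam+q+r^{-4}A+mr^{-2}W.
\]
The matrix $B$ satisfies
\[
B\ge\delta,\qquad -CB\le B_x\le\delta^{-1}\abs{q_x}B,
\]
where the last inequality uses $m\ge0$. The function
\[
F=\abs w^2+(B^{-1}w_x,w_x)
\]
is integrable on $(x_0,\infty)$, since $\dot\psi\in L^2$ as in Lemma~\ref{origin}. We compute
\[
F_x=-2\re(\ii\e B^{-1}w,w_x)-(B_xB^{-1}w_x,B^{-1}w_x)\ge-C\e F-\delta^{-1}\abs{q_x}F.
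\]
Now $q_x$ is integrable, and $F$ tends to zero along some sequence $x_n\to\infty$. Hence
\begin{equation}\label{F1}
F(x_0)\le C\e\int_{x_0}^\infty F.
\end{equation}
Furthermore,
\begin{align*}
\partial_x\re(B^{-1}w_x,w)&=(B^{-1}w_x,w_x)-\abs w^2-\re(B_xB^{-1}w_x,B^{-1}w)\\
&\ge\tfrac12F-C\abs w^2,
\end{align*}
so that $\int_{x_0}^\infty F\le C\norm\psi^2+CF(x_0)$. Inserting this in \eqref{F1} we find, for small $\e$,
\[
F(x_0)\le C\e\norm\psi^2=C\im\spd\psi f.
\]

(iv) At $r=R$ we have $B\le CA$, hence $\mc E(R)\le CF(x_0)$. With \eqref{inner} this yields
\[
\abs{\spd\psi f}^2\le C\norm f^2\sup_{[0,R]}\mc E\le C\norm f^2\big(\abs{\spd\psi f}+\norm f^2\big).
\]
Thus $\abs{\spd\psi f}\le C\norm f^2$.
\end{proof}

Theorems~\ref{sa} and \ref{ac} contain Theorem~\ref{cov}\,(i).

\begin{proof}[Proof of Theorem~\ref{main}]
For $m=0$ the system \eqref{system} decouples, and $L=\bigoplus_j\ell_{\mu_j}$. Let $u_{ij}$ be the normalized eigenfunction of $\ell_{\mu_j}$ for the eigenvalue $-\sigma_{ij}$. By Theorem~\ref{fibre} the products
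\begin{equation}
\psi_{ij}=u_{ij}\eta_j,\qquad(i,j)\in\mc I,
\end{equation}
form an orthonormal basis of $\mc K_-$. They are smooth, decay rapidly and vanish at $r=0$, so they lie in $\mc H$. Conversely, a non-trivial solution of \eqref{wdw} in $\mc H$ belongs to $D(L)$, and $\Lam$ is an eigenvalue of $L$. It is therefore real, and by Theorem~\ref{ac} it is not positive. This proves (i).

Parts (ii) and (iii) follow from Lemma~\ref{dense} and Theorem~\ref{simple}, and (iv) from Theorems~\ref{fibre}, \ref{sa} and \ref{ac}.

Under the hypotheses of (v) all $\mu_j$ are positive, so $\mc I=\N^2$. By \eqref{scal}, $\lambda_{ij}=e_i(0)/\mu_j$, and $u_{ij}$ is a multiple of $\tilde u_i(\lambda_{ij}^{-1/2}r)$, where $\tilde u_i$ are the normalized Dirichlet eigenfunctions of $-\partial_r^2+r^4$. The assignment $\tilde u_i\eta_j\mapsto\psi_{ij}$ defines a unitary map of $L^2(\R_+\times\R)$ onto $\mc K_-$ which intertwines the two Hamiltonians.
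\end{proof}

\begin{rem}\label{nogo}
If $\ka=1$, or if $\ka=0$ and $\bar\mu\ge\bar\mu_0$, then $\ell_{\mu_0}$ has only finitely many eigenfunctions. However the product solutions of \eqref{wdw} in $\mc H$ are rescaled in $r$, some $u\eta_0\ne0$ is then orthogonal to all of them in $L^2(\R_+\times\R)$. The hypotheses of \cite{G3} are thus necessary for the formulation chosen there.
\end{rem}

For $m=0$ the group $e^{-\ii tH}$ describes the dynamics on all of $\mc K_-$. For any $m\ge0$ and $\psi_0\in D(L)$, the function $\psi=e^{-\ii tL}\psi_0$ solves $P\psi=\ii r^4\partial_t\psi$, which is the Wheeler-DeWitt equation with $\Lam$ replaced by $\ii\partial_t$.

\section{The covariant mass term}\label{S4}

We extend functions to $\R^2$ as odd functions of $r$, and consider $P_\sigma=P+\sigma r^4$, $\sigma>0$. Homogeneity on $\R^4$ refers to the dilations
\[
(r,y,\xi,\zeta)\mapsto(tr,ty,t^2\xi,t^2\zeta),\qquad t>0.
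\]
Up to a polynomial of degree at most $3$ in $(r,y)$, the symbol of $P_\sigma$ is
\begin{equation}
p_\sigma=\xi^2+\sigma r^4-c_1\zeta^2-2\alpha_My^4-mr^2y^2,
\end{equation}
which is homogeneous of degree $4$. The Poisson bracket $\{p_\sigma,G\}$ is the derivative of $G$ along the Hamiltonian flow of $p_\sigma$.

We call a real function $G\in C^\infty(\R^4\setminus\{0\})$ an \emph{escape function} for $p_\sigma$ if it is homogeneous of degree $3$ and
\begin{equation}
\{p_\sigma,G\}>0\qquad\text{on }\{p_\sigma=0\}\setminus\{0\}.
\end{equation}
By homogeneity and compactness, this condition is open in $\sigma$.

\begin{lem}\label{escape}
Let $\nu=(\sigma_*/\sigma_0)^{1/4}$ be rational. Then there is $\tau\in\R$ such that $p_{\sigma_0+m\tau}$ has an escape function for all sufficiently small $m>0$.
\end{lem}

\begin{proof}
(i) Write
\[
p=p_{\sigma_0+m\tau}=h_1-h_2+m(\tau r^4-r^2y^2),
\]
with $h_1=\xi^2+\sigma_0r^4$ and $h_2=c_1\zeta^2+2\alpha_My^4$. Let $(I_k,\theta_k)$ be the action-angle variables of $h_k$, the angle being measured from the positive turning point. Scaling the enclosed area shows that
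\[
h_k=\gamma_kI_k^{\frac43},\qquad(\gamma_2/\gamma_1)^{\frac34}=\nu.
\]
The $I_k$ are homogeneous of degree $3$ and the $\theta_k$ of degree $0$. The Jacobi function $\cn$ of modulus $1/\sqrt2$ solves $\cn''=-\cn^3$. If $K$ is its quarter period and $s(\theta)=\cn(2K\theta/\pi)$, we therefore have
\[
r=\beta_1I_1^{\frac13}s(\theta_1),\qquad y=\beta_2I_2^{\frac13}s(\theta_2)
\]
with constants $\beta_k>0$. The classical expansion \cite[22.11.13]{DLMF} gives
\begin{equation}\label{fourier}
s(\theta)^2=\sum_{n\in\mathbb Z}\omega_ne^{2\ii n\theta},\qquad\omega_n=\frac{\pi^2}{K^2}\,\frac n{\sinh n\pi}>0\quad(n\ne0).
\end{equation}

On $\{p=0\}\setminus\{0\}$ we have $\abs{h_1-h_2}\le Cm(h_1+h_2)$, so $I_1/I_2=\nu+O(m)$. By the implicit function theorem this set is, for small $m$, a graph $I_1=I_2N(\theta_1,\theta_2;m)$. Here $N$ is smooth in all variables, and
\[
N=\nu+mN_1+O(m^2),\qquad N_1=d_1s(\theta_1)^2s(\theta_2)^2-d_2\tau s(\theta_1)^4,
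\]
with $d_1,d_2>0$ independent of $\tau$. Near the graph, $p$ is the product of $I_1-I_2N$ and a smooth positive function. For $g=g(\theta_1,\theta_2)$, and with $\partial_k=\partial/\partial\theta_k$,
\[
\{I_1-I_2N,I_2g\}=I_2(\partial_1g-N\partial_2g+g\,\partial_2N).
\]
It thus suffices to find a smooth real $g$ on the torus with
\begin{equation}\label{goal}
\partial_1g-N\partial_2g+g\,\partial_2N>0.
\end{equation}
Indeed, $G=\chi(I_1/I_2)I_2g$ is then an escape function, if $\chi\in C_c^\infty(\R_+)$ equals $1$ near $\nu$.

(ii) Write $\nu=a/b$ with coprime positive integers $a,b$. The vector field $X=\partial_1-\nu\partial_2$ has closed orbits, namely the level sets of $\phi=a\theta_1+b\theta_2$ modulo $2\pi$. By \eqref{fourier}, the average of $N_1$ over these orbits is
\[
\bar N(\phi)=d_1\sum_{n\in\mathbb Z}\omega_{an}\omega_{bn}e^{2\ii n\phi}-d_3\tau,\qquad d_3>0.
\]
The sum is not constant. By Sard's theorem we can fix $\tau$ so that $\bar N$ has at least one zero and all its zeros are simple.

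For the rest of this proof primes denote derivatives in $\phi$. The function
\[
k=(\bar N\bar N''-\bar N'^2)/\bar N^2
\]
is asymptotic to $-(\phi-\phi_0)^{-2}$ at each zero $\phi_0$. For large $n$, the function $\max(k,-n)$ is therefore continuous on the circle and has negative mean. Choose a smooth function of mean zero lying strictly above it, and write this function as $\beta'$ with $\beta$ periodic. Then $g_0=\bar N'-\beta\bar N$ satisfies
\begin{equation}\label{g0}
\bar N'g_0-\bar Ng_0'=\bar N'^2-\bar N\bar N''+\beta'\bar N^2>0
\end{equation}
everywhere, including the zeros of $\bar N$.

(iii) The average of $g_0\partial_2N_1-N_1\partial_2g_0$ over the orbits of $X$ is $b(\bar N'g_0-\bar Ng_0')$. The non-zero eigenvalues of $X$ on Fourier modes have modulus at least $1/b$. Hence there is a smooth real $g_1$ with
\[
Xg_1+g_0\partial_2N_1-N_1\partial_2g_0=b(\bar N'g_0-\bar Ng_0').
\]
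For $g=g_0+mg_1$ the left-hand side of \eqref{goal} equals $mb(\bar N'g_0-\bar Ng_0')+O(m^2)$. By \eqref{g0} it is positive for small $m>0$.
\end{proof}

To quantize $G$, put $\rho=(1+r^4+y^4+\xi^2+\zeta^2)^{1/4}$, and let $S^k$ be the class of smooth functions with
\[
\abs{\partial_{r,y}^\alpha\partial_{\xi,\zeta}^\beta a}\le C_{\alpha\beta}\,\rho^{k-\abs\alpha-2\abs\beta}.
\]
These are the Weyl-H\"ormander classes of the admissible metric
\[
\rho^{-2}(dr^2+dy^2)+\rho^{-4}(d\xi^2+d\zeta^2),
\]
whose Planck function is $\rho^{-3}$. Let $\Op$ be the Weyl quantization and $\Psi^k=\Op S^k$. Denote by $\mc H^s$ the Sobolev space with weight $\rho^s$, by $\norm\cdot_s$ its norm, and by $(\cdot,\cdot)_0$ the scalar product of $\mc H^0=L^2(\R^2)$. We need the following standard facts, see \cite[Sections 18.4--18.6]{Ho} and \cite[Chapter 1]{NR}.
\begin{enumerate}[(a)]
\item Operators in $\Psi^k$ preserve the Schwartz space $\mc S$ and are bounded from $\mc H^s$ to $\mc H^{s-k}$. The dual of $\mc H^s$ is $\mc H^{-s}$, and $\mc H^s\subset\mc H^{s'}$ compactly for $s>s'$.
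\item If $a\in S^k$ and $b\in S^l$, then $\Op(a)\Op(b)-\Op(ab)\in\Psi^{k+l-3}$ and $\ii[\Op(a),\Op(b)]-\Op(\{a,b\})\in\Psi^{k+l-6}$.
\item If $0\le a\in S^4$, then $(\Op(a)v,v)_0\ge-C\norm v_{1/2}^2$ (the sharp G\aa rding inequality).
\item If $a\in S^k$ is elliptic, i.e., $\abs a\ge c\rho^k$ for large $\rho$, then $\Op(a)$ has an inverse in $\Psi^{-k}$ modulo operators with kernel in $\mc S$.
\end{enumerate}
The space $\mc H^2$ is the form domain of $\Op(\rho^4)=1-\Delta+r^4+y^4$. By (d), the inverse $Q$ of this operator lies in $\Psi^{-4}$. We use the norms $\norm v_2^2=(\Op(\rho^4)v,v)_0$ and $\norm v_{-2}^2=(Qv,v)_0$.

Given an escape function $G$, we may assume that it is invariant under the symplectic map $(r,\xi)\mapsto(-r,-\xi)$, by averaging. We also cut it off near the origin, keeping this symmetry. Then $\hat G=\Op(G)\in\Psi^3$ is symmetric and preserves odd functions, as do $P_\sigma$ and $Q$.

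\begin{lem}\label{mourre}
Let $G$ be an escape function for $p_{\sigma_1}$, and suppose that $-\sigma_1$ is not an eigenvalue of $L$. Then there are $C_0>0$ and a compact interval $J_1$ with $\sigma_1$ in its interior such that, for $\sigma\in J_1$, the operator
\begin{equation}
M=\ii[P_\sigma,\hat G]+C_0P_\sigma QP_\sigma\in\Psi^4
\end{equation}
has a symbol bounded below by $c\rho^4-C$ and satisfies
\begin{equation}\label{coer}
(Mv,v)_0\ge c\norm v_2^2\qquad\text{for all odd }v\in\mc H^2.
\end{equation}
\end{lem}

\begin{proof}
Both properties are stable under small changes of $\sigma$, so let $\sigma=\sigma_1$. By homogeneity and compactness,
\[
\{p_\sigma,G\}+C_0\rho^{-4}p_\sigma^2\ge c\rho^4-C
\]
for large $C_0$. By (b), the left-hand side is the symbol of $M$ modulo $S^3$. Hence (a) and (c) give
\begin{equation}\label{gard}
(Mv,v)_0\ge c\norm v_2^2-C\norm v_{3/2}^2.
\end{equation}
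An odd $v\in\mc H^2$ with $P_\sigma v=0$ restricts to an element of $\ker(L+\sigma)$, so $v=0$. Since $\mc H^2\subset\mc H^{3/2}$ is compact, the usual argument by contradiction shows that for every $\delta>0$
\[
\norm v_{3/2}^2\le\delta\norm v_2^2+C_\delta\norm{P_\sigma v}_{-2}^2\qquad\text{for all odd }v\in\mc H^2.
\]
As $\norm{P_\sigma v}_{-2}^2=(P_\sigma QP_\sigma v,v)_0$, we obtain \eqref{coer} from \eqref{gard} by enlarging $C_0$.
\end{proof}

\begin{thm}\label{window}
Under the assumptions of Lemma~\ref{mourre}, $L$ is purely absolutely continuous in the interior of $-J_1$.
\end{thm}

\begin{proof}
(i) Let $f\in C_c^\infty(\R_+\times\R)$, and let $h$ be the odd extension of $r^4f$. For $\sigma\in J_1$ and $0<\e,t\le1$ put
\[
T=P_\sigma-\ii\e r^4-\ii tM.
\]
By \eqref{coer} and the Lax-Milgram lemma, $T$ and $T^*$ are isomorphisms between the odd parts of $\mc H^2$ and $\mc H^{-2}$. The imaginary parts of their symbols are elliptic. So, by (d),
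\[
u=T^{-1}h\qquad\text{and}\qquad u^*=(T^*)^{-1}h
\]
are Schwartz functions, which justifies the computations below. Let
\[
\Phi(t)=(u,h)_0=(h,u^*)_0.
\]
The imaginary parts of $(Tu,u)_0$ and $(T^*u^*,u^*)_0$ give
\begin{equation}\label{quad}
\e\norm{r^2v}_0^2+ct\norm v_2^2\le\abs\Phi\qquad\text{for }v=u,u^*.
\end{equation}
Since $\abs\Phi\le C\norm u_2$, we get $\abs{\Phi(1)}\le C$. Here and in (ii) the constants may depend on $f$, but not on $\sigma$, $\e$ or $t$.

(ii) We have $d\Phi/dt=(\ii Mu,u^*)_0$ and
\[
\ii M=[\hat G,T]+\ii\e[\hat G,r^4]+\ii t[\hat G,M]+\ii C_0P_\sigma QP_\sigma.
\]
We estimate the four terms by means of \eqref{quad}. First,
\[
\abs{([\hat G,T]u,u^*)_0}=\abs{(\hat Gh,u^*)_0-(u,\hat Gh)_0}\le Ct^{-\frac12}\abs\Phi^{\frac12}.
\]
Second, $[\hat G,r^4]=r^2[\hat G,r^2]+[\hat G,r^2]r^2$ with $[\hat G,r^2]\in\Psi^2$, so
\[
\e\abs{([\hat G,r^4]u,u^*)_0}\le C\e\big(\norm u_2\norm{r^2u^*}_0+\norm{r^2u}_0\norm{u^*}_2\big)\le Ct^{-\frac12}\abs\Phi.
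\]
Third, $[\hat G,M]\in\Psi^4$, so $t\abs{([\hat G,M]u,u^*)_0}\le C\abs\Phi$. Finally, for $v=u,u^*$,
\[
\norm{P_\sigma v}_{-2}\le\norm h_{-2}+C\e\norm{r^2v}_0+Ct\norm v_2\le C(1+\abs\Phi^{\frac12}),
\]
which bounds the fourth term by $C(1+\abs\Phi)$. Altogether
\[
\abs{d\Phi/dt}\le Ct^{-\frac12}(1+\abs\Phi).
\]
As $t^{-1/2}$ is integrable, Gronwall's lemma yields
\begin{equation}\label{Phi}
\abs{\Phi(t)}\le C\qquad\forall\,0<t\le1.
\end{equation}

(iii) Fix $\sigma$ and $\e$, put $z=-\sigma+\ii\e$, and write $u=u_t$. By \eqref{quad} and \eqref{Phi}, the restrictions of $u_t$ to $r>0$ are bounded in $\mc K$, and $\norm{tMu_t}_{-2}\le Ct^{1/2}$. Along a sequence $t\to0$ they converge weakly in $\mc K$ to a solution $\psi$ of
\[
(P-zr^4)\psi=r^4f.
\]

It remains to check the boundary condition. Fix $j$ and let $v_t(r)=(u_t(r),\eta_j)$. On the interval $(-1,1)$, the functions $r^2v_t$ are bounded in $L^2$, and the equation $Tu_t=h$ shows that $\ddot v_t+\mu_jv_t$ is bounded in $W^{-1,2}$. So $v_t$ is the sum of a function bounded in $W^{1,2}$ and a solution of $\ddot v+\mu_jv=0$. The second summand is bounded too, because $\norm{r^2v}_{L^2}$ is a norm on the two-dimensional space of such solutions. Hence $v_t\to\psi_j$ weakly in $W^{1,2}(0,1)$. Since $v_t$ is odd, $\psi_j(0)=0$.

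Thus $\psi=(L-z)^{-1}f$, and $\Phi(t)\to2\spd\psi f$ along the sequence. Now \eqref{Phi} gives \eqref{lap} for $J=-J_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cov}\,\textup{(ii)}]
Choose $\sigma_0$ with $-\sigma_0\in U$ and $(\sigma_*/\sigma_0)^{1/4}$ rational, and let $\tau$ be as in Lemma~\ref{escape}. For all sufficiently small $m>0$ we have $-(\sigma_0+m\tau)\in U$, and $p_\sigma$ has an escape function for all $\sigma$ in a neighbourhood of $\sigma_0+m\tau$. Since $\mc K$ is separable, $L$ has at most countably many eigenvalues. This neighbourhood therefore contains a point $\sigma_1$ such that $-\sigma_1\in U$ is not an eigenvalue, and Theorem~\ref{window} applies.
\end{proof}

\end{document}
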